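\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dpr}{dpr}
\DeclareMathOperator{\bdn}{bdn}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\Cc}{\mathfrak{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\rest}{\mathbin{\restriction}}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\newtheorem{que}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rk}[theo]{Remark}

\title{Finite Morley sequences and preservation of NIP and dp-rank}
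\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an NIP global type which does not fork over $A$. Estevan and Kaplan proved that $p$ keeps its dp-rank when it is restricted to $A$ together with an infinite Morley sequence, and asked how much of the sequence is needed. We show that the first $n$ terms lower the dp-rank at least as much as any tuple of parameters of burden at most $n$ over $A$, and that this bound is attained for every $n$. With the whole sequence, tuples of realizations of the restriction and of $p$ have the same types over $A$. Using jets in valued fields, we build a dp-minimal coheir in an NTP$_2$ theory whose restriction to each finite part of its Morley sequence has IP, and we realize every non-increasing sequence of positive finite dp-ranks. We also show that the analogous preservation theorem for simple types is false.
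\end{abstract}

\maketitle

\section{Introduction}

A non-forking extension of a type can be much tamer than the type itself. The subject of this paper is how many parameters it takes to see the difference.

\begin{que}\label{que:main}
Let $p$ be an NIP global type which does not fork over $A$, and let $(a_i)_{i<\omega}$ be a Morley sequence generated by $p$ over $A$. For which $n$ is $p\rest Aa_{<n}$ NIP, and for which $n$ does it have the dp-rank of $p$?
\end{que}

For stability no parameters are needed: a type with a stable non-forking extension is stable. This was proved by Hasson and Onshuus in rosy theories \cite{HO} and by Adler, Casanovas and Pillay in general \cite{ACP}. Estevan and Kaplan \cite{EK} showed that the corresponding statement for NIP fails in an inp-minimal theory DTR of trees. Their main theorem says that the whole sequence is enough: if $I$ is an infinite Morley sequence generated by $p$ over $A$, then $p\rest AI$ is NIP and has the dp-rank of $p$ \cite[Theorems 3.9 and 3.12]{EK}. In all their examples a single term of $I$ already suffices. They asked whether every finite part of $I$ can leave IP, and how much of $I$ is needed for the dp-rank \cite[Question 5.1 and the remarks after it]{EK}.

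Our main result replaces the infinite sequence by a finite one, whose length is the burden of the parameters. It is contained in Theorem \ref{the:finite}.

\begin{theo*}
Let $p$ be an NIP global type which does not fork over $A$, and let $(a_i)_{i<\omega}$ be a Morley sequence generated by $p$ over $A$. If $c$ is any tuple with $\bdn(c/A)\leq n<\omega$, then
\[ \dpr(p\rest Aa_{<n})\leq \dpr(p\rest Ac). \]
In particular, if $p\rest Ac$ is NIP then so is $p\rest Aa_{<n}$.
\end{theo*}

No assumption is made on the theory. For every $n\geq1$ the inequality can fail with $n-1$ terms, already in algebraically closed valued fields (Corollary \ref{cor:sharp}).

The proof shows that small sets of realizations can be moved from one type into the other by automorphisms. For infinite sequences this gives the following, which is Corollary \ref{cor:same types}.

\begin{theo*}
Let $q\in S(B)$ be an NIP type which does not fork over $A\subseteq B$, and let $I\subseteq B$ be an infinite Morley sequence generated by $q$ over $A$. Then every small tuple of realizations of $q\rest AI$ has the same type over $A$ as some tuple of realizations of $q$.
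\end{theo*}

The theorem of Estevan and Kaplan is an immediate consequence, and so is the preservation of distality and of VC-density.

Section \ref{sec:examples} shows that nothing like the first theorem holds with a bound depending only on $\dpr(p)$. The following combines Corollaries \ref{cor:IP} and \ref{cor:profiles}. In both parts $p$ is a global type in one variable which is finitely satisfiable in a countable model $M$, and $(a_i)_{i<\omega}$ is its Morley sequence over $M$.

\begin{theo*}\leavevmode
\begin{enumerate}
\item For every $1\leq N\leq\omega$ there is a dp-minimal $p$, in an NTP$_2$ theory, such that $p\rest Ma_{<n}$ has IP exactly when $n<N$.
\item Let $d_0\geq d_1\geq\cdots$ and $d$ be positive integers with $d\leq d_n$ for all $n$. There is $p$, in a theory interpretable in ACVF, such that $\dpr(p\rest Ma_{<n})=d_n$ for all $n$ and $\dpr(p)=d$.
\end{enumerate}
\end{theo*}

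The case $N=\omega$ of (1) answers \cite[Question 5.1]{EK} positively. By (2), monotonicity is the only constraint on the sequence of dp-ranks when they are positive and finite; in particular the dp-rank can drop at the limit.

Finally, NIP cannot be weakened to NTP$_2$ or replaced by simplicity. In Section \ref{sec:simple} we give a simple global $M$-invariant type $p$ such that $p\rest MI$ has TP$_2$. For arbitrary theories, this settles negatively the variant of the preservation problem for simple types \cite[Problem 6.6]{Ch}. We do not settle the questions of \cite{EK} about rosy theories; these and others are listed in Section \ref{sec:questions}.

Bounding alternation along Morley sequences is a standard technique in NIP theories (see \cite{HP,Sim}), and it is also the basis of the proof in \cite{EK}, where an alternating sequence is built from left to right. The link between alternation and dp-rank goes back to \cite{KOU}. The new step here is to insert terms into a Morley sequence from right to left, so that each term of the original sequence yields one row of an inp-pattern.

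We work in a large saturated model $\Cc$ of a complete theory $T$, and we allow imaginaries. Sets, models and tuples are small, and tuples may be infinite. Background can be found in \cite{Sim}. Statement numbers in \cite{EK} refer to its arXiv version.

\section{Preliminaries}

\subsection{NIP types, dp-rank and burden}

Let $\pi(x)$ be a partial type and $\kappa$ a cardinal. Consider formulas $\varphi_\alpha(x,y_\alpha)$ and tuples $b_{\alpha,j}$, for $\alpha<\kappa$ and $j<\omega$.

They form an \emph{ict-pattern} of depth $\kappa$ in $\pi$ if for each $\eta:\kappa\to\omega$ there is $f_\eta\models\pi$ such that $\varphi_\alpha(f_\eta,b_{\alpha,j})$ holds exactly when $j=\eta(\alpha)$. They form an \emph{inp-pattern} of depth $\kappa$ in $\pi$ if each row $\{\varphi_\alpha(x,b_{\alpha,j}): j<\omega\}$ is $k_\alpha$-inconsistent for some $k_\alpha<\omega$, and each path $\{\varphi_\alpha(x,b_{\alpha,\eta(\alpha)}):\alpha<\kappa\}$ is consistent with $\pi$.

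We write $\dpr(\pi)\geq\kappa$ (\emph{dp-rank}) and $\bdn(\pi)\geq\kappa$ (\emph{burden}) when such patterns exist. The inequality $\dpr(\pi)\leq\dpr(\pi')$ means that $\dpr(\pi)\geq\kappa$ implies $\dpr(\pi')\geq\kappa$ for all $\kappa$. A global type has dp-rank $\geq\kappa$ iff all its restrictions to small sets do. A type is \emph{dp-minimal} if its dp-rank is at most $1$. It has \emph{IP} if some formula shatters an infinite set of its realizations, and it is \emph{NIP} otherwise.

\begin{fact}[{\cite[Sections 2.2 and 2.3]{EK}, \cite[Chapter 4]{Sim}}]\label{fac:dp}
Let $\pi$ be a partial type over $A$.
\begin{enumerate}
\item $\pi$ is NIP iff $\dpr(\pi)<\kappa$ for some $\kappa$, iff no formula with parameters changes its truth value infinitely often along an indiscernible sequence of realizations of $\pi$. An NIP global type has an NIP restriction to a small set.
\item $\dpr(\pi)\geq\kappa$ iff there are $f\models\pi$ and $\kappa$ infinite sequences, mutually indiscernible over $A$, none of which is indiscernible over $Af$.
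\item $\bdn(\pi)\leq\dpr(\pi)$. If $b\in\dcl(Aa)$ then $\dpr(b/A)\leq\dpr(a/A)$.
\item \cite{KOU} If $\dpr(a/A)$ and $\dpr(b/A)$ are finite, then $\dpr(ab/A)\leq\dpr(a/A)+\dpr(b/A)$.
\end{enumerate}
\end{fact}

\subsection{Lascar-invariance and Morley tuples}

The \emph{Lascar-strong automorphisms} over $A$ are the elements of the group generated by the automorphisms which fix some model containing $A$ pointwise. Their orbits are the \emph{Lascar-strong types} over $A$, and a global type which they fix is \emph{Lascar-invariant} over $A$.

A sequence $(a_i)$ is \emph{generated by $p$ over $B$} if $a_i\models p\rest Ba_{<i}$ for all $i$. If $p$ does not fork over $A$, a \emph{Morley sequence generated by $p$ over $A$} is an $A$-indiscernible sequence generated by $p$ over $A$. If $p$ is Lascar-invariant over $A$ and $M\supseteq A$ is a model, then $p$ is $M$-invariant. So the sequences generated by $p$ over $M$ are $M$-indiscernible, and their type over $M$ depends only on the index set.

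\begin{fact}[{\cite[Lemmas 2.22 and 2.28]{EK}}]\label{fac:lascar}
Let $p$ be a global type.
\begin{enumerate}
\item If $p$ is NIP and does not fork over $A$, then it is Lascar-invariant over $A$.
\item Suppose that $p$ is Lascar-invariant over $A$, that $I$ is an infinite Morley sequence generated by $p$ over $A$, and that $J$ is generated by $p$ over $AI$. Then $I+J$ is $A$-indiscernible.
\end{enumerate}
\end{fact}

For the rest of this subsection $p$ is a global type which is Lascar-invariant over $A$.

\begin{defi}
A finite sequence $\bar b=(b_0,\dots,b_{n-1})$ is a \emph{Morley tuple} if it is generated by $p$ over some model containing $A$. For a Morley tuple $\bar b$, let $E(\bar b)$ be the set of all $f$ such that $\bar bf$ is a Morley tuple.
\end{defi}

Every element of $E(\bar b)$ realizes $p\rest A\bar b$, and the converse holds if $A$ is a model.

\begin{lem}\label{lem:tuples}\leavevmode
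\begin{enumerate}
\item The Morley tuples of length $n$ form a single Lascar-strong type over $A$.
\item A subsequence of a Morley tuple is a Morley tuple.
\item Given a small set $F$ of Morley tuples and $m<\omega$, there is $\bar d$ of length $m$ such that $\bar b\bar d$ is a Morley tuple for all $\bar b\in F$.
\item Let $I$ be an infinite Morley sequence generated by $p$ over $A$, and $\bar b$ a finite increasing tuple from $I$. Then $\bar b$ is a Morley tuple, and every realization of $p\rest AI$ lies in $E(\bar b)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\bar b$ and $\bar b'$ be generated over the models $M$ and $M'$. A tuple of the same length generated over a model containing both has the type of $\bar b$ over $M$ and the type of $\bar b'$ over $M'$. Conversely, a Lascar-strong automorphism over $A$ fixes $p$, so it preserves Morley tuples.

(2) is clear. For (3), choose a model $M_{\bar b}$ witnessing that $\bar b$ is Morley for each $\bar b\in F$, and generate $\bar d$ over all the $M_{\bar b}\bar b$.

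(4) Let $f\models p\rest AI$, and let $J$ be an infinite sequence generated by $p$ over a model containing $AIf$. By Fact \ref{fac:lascar}(2), $I+f+J$ is $A$-indiscernible. So $\bar b$ and $\bar bf$ have the same Lascar-strong types over $A$ as initial segments of $J$, and (1) applies.
\end{proof}

\begin{lem}\label{lem:ict in E}
Let $\bar b$ be a Morley tuple. If $\dpr(p\rest A\bar b)\geq\kappa$, then there is an ict-pattern of depth $\kappa$ whose realizations $f_\eta$ all lie in $E(\bar b)$.
\end{lem}

\begin{proof}
Take $f\models p\rest A\bar b$ and sequences $(J_\alpha)_{\alpha<\kappa}$ as in Fact \ref{fac:dp}(2), over $A\bar b$. After applying an automorphism over $A\bar b$ we may assume that $f\in E(\bar b)$. By Ramsey's theorem, compactness and an automorphism, there is a model $M\supseteq A\bar b$ over which the $J_\alpha$ are still mutually indiscernible. Hence $\dpr(f/M)\geq\kappa$. Every realization $f'$ of $\tp(f/M)$ satisfies $\bar bf'\equiv_M\bar bf$, so it lies in $E(\bar b)$ by Lemma \ref{lem:tuples}(1).
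\end{proof}

\section{Preservation results}

In Sections \ref{sec:alternation} and \ref{sec:preservation}, $p(x)$ is an NIP global type which does not fork over $A$, and $c$ is any tuple. Let $\pi(x,z)$ be the complete type over $A$ such that $\pi(x,c)=p\rest Ac$.

\subsection{Alternation along Morley tuples}\label{sec:alternation}

\begin{defi}
A set $Y$ of tuples \emph{embeds into $p\rest Ac$ over $A$} if for every small $F\subseteq Y$ there is an automorphism over $A$ which sends each element of $F$ to a realization of $p\rest Ac$.
\end{defi}

\begin{rk}\label{rem:compactness}
Such an automorphism exists iff $\bigcup_{f\in F}\pi(f,z)$ is consistent, because $\pi$ contains $\tp(c/A)$. By compactness, $Y$ does not embed iff there are $\sigma(x,z)\in\pi$ and a finite $F\subseteq Y$ such that $\{\sigma(f,z):f\in F\}$ is inconsistent.
\end{rk}

\begin{defi}
A formula $\sigma(x,z)\in\pi$ \emph{fails at $n$} if there are a Morley tuple $\bar b$ of length $n$ and a finite $F\subseteq E(\bar b)$ such that $\{\sigma(f,z):f\in F\}$ is inconsistent. Let $\ell(p,c)$ be the least $n<\omega$ at which no formula of $\pi$ fails, and let $\ell(p,c)=\omega$ if there is no such $n$.
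\end{defi}

By Lemma \ref{lem:tuples}(1) the choice of $\bar b$ does not matter. By Lemma \ref{lem:tuples}(2), a formula which fails at $n$ also fails at every $i\leq n$. Therefore
\begin{equation}\label{eq:ell}
E(\bar b)\text{ embeds into }p\rest Ac\text{ over }A\iff |\bar b|\geq\ell(p,c).
\end{equation}

The next lemma is the key step. Its point is that the terms which come after the new one may be prescribed.

\begin{lem}\label{lem:insertion}
Suppose that $\sigma$ fails at $i$, and let $\bar b\bar d$ be a Morley tuple with $|\bar b|=i$. Then there is $f$ such that $\bar bf\bar d$ is a Morley tuple and $\models\neg\sigma(f,c)$.
\end{lem}

\begin{proof}
Let $\bar b'$ and $F\subseteq E(\bar b')$ witness the failure. By Lemma \ref{lem:tuples}(3) there is $\bar d'$, of the same length as $\bar d$, such that $\bar b'f\bar d'$ is a Morley tuple for every $f\in F$. In particular $\bar b'\bar d'$ is a Morley tuple, so some Lascar-strong automorphism $\tau$ over $A$ sends it to $\bar b\bar d$. Then $\bar b\,\tau(f)\,\bar d$ is a Morley tuple for every $f\in F$. As $\{\sigma(\tau(f),z):f\in F\}$ is inconsistent, one of these formulas is false of $c$.
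\end{proof}

\begin{lem}\label{lem:alternating}
Suppose that $\sigma_i\in\pi$ fails at $i$, for each $i<n$. Then there is a Morley tuple $(f_0,b_0,\dots,f_{n-1},b_{n-1})$ such that $\models\neg\sigma_i(f_i,c)\land\sigma_i(b_i,c)$ for all $i<n$.
\end{lem}

\begin{proof}
Generate $(b_0,\dots,b_{n-1})$ by $p$ over a model containing $Ac$, so that $\sigma_i(b_i,c)$ holds for all $i$. Insert $f_{n-1},f_{n-2},\dots,f_0$, in this order, placing $f_i$ immediately before $b_i$. When it is the turn of $f_i$, the part of the tuple before $b_i$ is still $(b_0,\dots,b_{i-1})$. It has length $i$, so Lemma \ref{lem:insertion} applies.
\end{proof}

This is where NIP is used, apart from Fact \ref{fac:lascar}(1).

\begin{lem}\label{lem:bounded}
For every formula $\sigma(x,z)$ over $A$ there is $k<\omega$ with the following property. For each Morley tuple $(f_0,b_0,\dots,f_{k-1},b_{k-1})$, the set $\{\neg\sigma(f_i,z)\land\sigma(b_i,z):i<k\}$ is inconsistent.
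\end{lem}

\begin{proof}
Let $M\supseteq A$ be a model such that $p\rest M$ is NIP, and let $J=(e_j)_{j<\omega}$ be generated by $p$ over $M$. Every Morley tuple is conjugate over $A$ to an initial segment of $J$. If there is no such $k$, compactness gives $c'$ such that $\sigma(e_j,c')$ holds iff $j$ is odd. This contradicts Fact \ref{fac:dp}(1).
\end{proof}

\begin{prop}\label{pro:burden}
There is an inp-pattern of depth $\ell(p,c)$ in $\tp(c/A)$.
\end{prop}

\begin{proof}
Let $\ell=\ell(p,c)$. For each $i<\ell$ choose $\sigma_i\in\pi$ which fails at $i$. Generate by $p$, over a model containing $A$, a sequence indexed by $\ell\times\omega\times2$ in the lexicographic order. Write $f_{i,j}$ and $b_{i,j}$ for its terms with indices $(i,j,0)$ and $(i,j,1)$. Consider the array
\[ \neg\sigma_i(f_{i,j},z)\land\sigma_i(b_{i,j},z)\qquad(i<\ell,\ j<\omega). \]
By Lemma \ref{lem:bounded}, row $i$ is $k_i$-inconsistent for some $k_i$. Let $\eta:\ell\to\omega$, and let $n\leq\ell$ be finite. Then $(f_{0,\eta(0)},b_{0,\eta(0)},\dots,f_{n-1,\eta(n-1)},b_{n-1,\eta(n-1)})$ is a Morley tuple, so it is conjugate over $A$ to the tuple given by Lemma \ref{lem:alternating}. Hence the first $n$ formulas of the path $\eta$ are satisfied by a conjugate of $c$ over $A$. By compactness the whole path is consistent with $\tp(c/A)$.
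\end{proof}

\subsection{Preservation of NIP and dp-rank}\label{sec:preservation}

We can now prove the two main theorems.

\begin{theo}\label{the:finite}
Suppose that $\bdn(c/A)\leq n<\omega$, and let $\bar a$ be a Morley tuple of length $n$; for instance, $n$ terms of an infinite Morley sequence generated by $p$ over $A$. Then:
\begin{enumerate}
\item $E(\bar a)$ embeds into $p\rest Ac$ over $A$. If $A$ is a model, $E(\bar a)$ is the set of all realizations of $p\rest A\bar a$.
\item $\dpr(p\rest A\bar a)\leq\dpr(p\rest Ac)$. In particular, if $p\rest Ac$ is NIP then so is $p\rest A\bar a$.
\end{enumerate}
If we only assume that $\tp(c/A)$ has no inp-pattern of infinite depth, then (1) and (2) hold for all sufficiently long Morley tuples $\bar a$.
\end{theo}

\begin{proof}
By Proposition \ref{pro:burden} we have $\ell(p,c)\leq n$, or $\ell(p,c)<\omega$ under the weaker assumption. So (1) follows from \eqref{eq:ell}. For (2), suppose that $\dpr(p\rest A\bar a)\geq\kappa$. Lemma \ref{lem:ict in E} gives an ict-pattern of depth $\kappa$ whose realizations lie in $E(\bar a)$. By (1), an automorphism carries it to an ict-pattern in $p\rest Ac$.
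\end{proof}

\begin{theo}\label{the:infinite}
Let $I$ be an infinite Morley sequence generated by $p$ over $A$. Then the set of realizations of $p\rest AI$ embeds into $p\rest Ac$ over $A$. If $I$ has no last element, it embeds into $p\rest AIc$ over $AI$.
\end{theo}

\begin{proof}
Suppose that the first assertion is false. Take $\sigma\in\pi$ and a finite set $F$ of realizations of $p\rest AI$ as in Remark \ref{rem:compactness}. By Lemma \ref{lem:tuples}(4), $F\subseteq E(\bar b)$ for every finite increasing tuple $\bar b$ from $I$. So $\sigma$ fails at every $n$. Now Lemma \ref{lem:alternating}, with all $\sigma_i$ equal to $\sigma$, contradicts Lemma \ref{lem:bounded}.

Assume that $I$ has no last element, and let $I_0\subseteq I$ be finite. The part of $I$ after $I_0$ is an infinite Morley sequence generated by $p$ over $AI_0$. By the first assertion, the realizations of $p\rest AI$ embed into $p\rest AI_0c$ over $AI_0$. Every formula of $p\rest AIc$ involves only finitely many terms of $I$, so we conclude by Remark \ref{rem:compactness} applied over $AI$.
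\end{proof}

\subsection{Some applications}

\begin{cor}\label{cor:same types}
Let $q\in S(B)$ be an NIP type which does not fork over $A\subseteq B$, and let $I\subseteq B$ be an infinite Morley sequence generated by $q$ over $A$. Then small tuples of realizations of $q\rest AI$ and of $q$ have the same types over $A$. Consequently:
\begin{enumerate}
\item $q\rest AI$ is NIP and $\dpr(q\rest AI)=\dpr(q)$.
\item If $q$ is stable, or distal in the sense of \cite[Section 4.4]{EK}, then so is $q\rest AI$.
\item For every formula $\varphi(x,y)$ and every $m<\omega$, the maximal number of $\varphi$-types over $m$ parameters which are consistent with the type is the same for $q\rest AI$ and for $q$. So $\varphi$ has the same VC-density on both.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{the:infinite} to a global non-forking extension of $q$, with $c$ enumerating $B$. An ict-pattern, a failure of stability or of distality, and a lower bound in (3) are each witnessed by a small set of realizations together with some further parameters. An automorphism which moves these realizations into $q$ produces a witness for $q$. The other direction is trivial, as $q\rest AI\subseteq q$.
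\end{proof}

Item (1) is the main theorem of \cite{EK}.

\begin{cor}\label{cor:classes}
Let $p$ be a global type which does not fork over $A$, and suppose that $p\rest Ac$ is NIP. Let $(a_i)_{i<\omega}$ be a Morley sequence generated by $p$ over $A$. Then $\dpr(p\rest Aa_{<n})\leq\dpr(p\rest Ac)$ in each of the following cases:
\begin{enumerate}
\item $T$ is dp-minimal and $c$ is an $n$-tuple from the home sort.
\item $T$ is inp-minimal, $c$ is a single element of the home sort and $n=1$.
\item $T$ is strong (no type in finitely many variables has an inp-pattern of infinite depth), $c$ is finite and $n$ is large enough.
\end{enumerate}
\end{cor}

\begin{proof}
Use Theorem \ref{the:finite}, together with Fact \ref{fac:dp}(3) and (4) in the first case.
\end{proof}

Case (2) explains why one realization suffices for the counterexample in DTR.

\begin{rk}
In Corollary \ref{cor:same types}, suppose that $I$ has no last element and let $a\models q$. The second part of Theorem \ref{the:infinite} implies that $\tp(B/AIa)$ does not divide over $AI$. Thus $q$ does not co-divide over $AI$, which is the situation of \cite[Proposition 3.3]{EK}. When the whole theory is NIP, this non-dividing statement is closely related to the resilience of NIP theories, proved by Ben Yaacov and Chernikov \cite{BYC}.
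\end{rk}

\section{Examples}\label{sec:examples}

The types in our main examples describe a point $u$ together with the jets at $u$ of some power series, whose coefficients lie just outside the base model. Each term of a Morley sequence supplies one interpolation node, and the jet of order $n$ is determined once $n$ nodes are known. For jets of order $1$ this is a valued field version of the tree example in \cite[Section 4.4]{EK}.

\subsection{Valued fields}

We write $K$, $\Oo$, $\Gamma$, $\kk$ and $v$ for the field, the valuation ring, the value group, the residue field and the valuation. We use two Hahn series fields $L$.
\begin{itemize}
\item[(A)] $L=\Q^{alg}((t^{\Q}))$, as a pure valued field. It is a model of ACVF.
\item[(B)] $L=F((t^{\Q}))$, where $F$ is the fixed field of a countable model of ACFA of characteristic $0$. Here the language has the three sorts $K$, $\Gamma$, $\kk$, and it includes the section $s(\gamma)=t^\gamma$ and the natural lift $\iota:\kk\to K$.
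\end{itemize}

\begin{fact}\label{fac:A}
In case (A), every isomorphism of valued subfields is elementary \cite{Rob}, and the sort $K$ is dp-minimal \cite{DGL}.
\end{fact}

\begin{fact}\label{fac:B}
In case (B):
\begin{enumerate}
\item An isomorphism between substructures is elementary as soon as it is elementary on $\kk$ as a field and on $\Gamma$ as an ordered group.
\item $\Gamma$ is stably embedded as a pure ordered abelian group.
\item The theory is NTP$_2$.
\item The residue field has IP.
\end{enumerate}
\end{fact}

Items (1) and (2) are the Ax--Kochen--Ershov theorem with a lift and a section; see \cite[Theorem 2.2 and Proposition 2.5]{Kes}, and compare \cite[Section 5]{vdD}. Item (4) holds because $F$ is pseudofinite \cite{ChH} and pseudofinite fields have IP \cite{Dur}.

For (3) we use Kesting's transfer theorem \cite[Section 5]{Kes}, which builds on \cite{CH,JS}. It says that a $\sigma$-henselian multiplicative valued difference field of equicharacteristic $0$, with an equivariant lift and section, is NTP$_2$ if its residue difference field and its value group are. This applies to the Hahn field with value group $\Q$ over our model of ACFA, with the automorphism acting on coefficients, since ACFA is simple \cite{ChH}. Its fixed field is $L$. We need (3) only for the words ``NTP$_2$ theory'' in Corollary \ref{cor:IP}.

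By (2), the definable subsets of $\Gamma$ are finite unions of intervals, with a uniform bound in families by saturation. So $m$ instances of each of two formulas cut $\Gamma$ into $O(m)$ pieces, whereas an ict-pattern of depth $2$ requires $m^2$. Hence $\Gamma$ is dp-minimal in case (B).

In both cases, let $\Cc\succ L$, and let $M\prec L$ be a countable model which contains $t$, the constant series and the value group $\Q$. Put
\[ \mu=\{\epsilon\in K(\Cc): v(\epsilon)>\Q\}. \]
Fix a non-principal ultrafilter $\Uu$ on the positive integers, and let $q=\lim_{j\to\Uu}\tp(t^j/\Cc)$. If $B\supseteq M$ and $u\models q\rest B$, then $u$ is a non-zero element of $\mu$, and $m\,v(u)<v(\epsilon)$ for all $m<\omega$ and all $\epsilon\in\mu\cap B$. In case (B) we also have $u=s(v(u))$. So in both cases $q\rest M$ is dp-minimal.

\subsection{Types of jets}

For a power series $P=\sum_ic_iX^i$ over $\Oo$, a non-zero $u\in\Oo$ and $1\leq m<\omega$, consider the ball
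\[ D_m(P,u)=\sum_{i<m}c_iu^i+u^m\Oo, \]
viewed as an imaginary element. These balls decrease as $m$ grows. For every polynomial $g\in\Oo[X]$,
\begin{equation}\label{eq:shift}
D_m(P+g,u)=D_m(P,u)+g(u).
\end{equation}

Fix $r<\omega$ and \emph{orders} $N_1,\dots,N_r\in\{1,2,\dots,\omega\}$. As $M$ is countable, we can choose elements $c_{l,i}\in\Q[[t]]\subseteq L$, for $1\leq l\leq r$ and $i<N_l$, which are algebraically independent over $K(M)$. Let $c$ be the tuple of all of them, and put
\[ P_l=\sum_{i<N_l}c_{l,i}X^i,\qquad a(u)=\bigl(u,\ (D_m(P_l,u))_{l,m}\bigr), \]
where $1\leq l\leq r$ and $m$ ranges over the positive integers with $m\leq N_l$.

Each ball $D_m(P_l,t^j)$ contains an element of $\Q[t]$, so $a(t^j)$ is a tuple from $M^{eq}$. Hence
\[ p=\lim_{j\to\Uu}\tp(a(t^j)/\Cc) \]
is finitely satisfiable in $M$. For $B\supseteq Mc$, the realizations of $p\rest B$ are the tuples $a(u)$ with $u\models q\rest B$. In particular
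\begin{equation}\label{eq:dpmin}
\dpr(p)=\dpr(p\rest Mc)=1.
\end{equation}
Let $(u_i)_{i<\omega}$ be generated by $q$ over $Mc$, and put $a_i=a(u_i)$. Then $(a_i)_{i<\omega}$ is a Morley sequence generated by $p$ over $M$. Any other one is conjugate to it over $M$, so we work with this one.

\begin{lem}\label{lem:perturb}
Let $\bar u$ be a finite sequence generated by $q$ over $Mc$. If $c'_{l,i}-c_{l,i}\in\mu$ for all $l$ and $i$, then $c'\equiv_{M\bar u}c$.
\end{lem}

\begin{proof}
Let $h=\sum_\alpha h_\alpha(Z)Y^\alpha$ be a non-zero polynomial over $K(M)$. If $h_\alpha\neq0$, then $h_\alpha(c)$ is a non-zero element of $L$, so its value is rational. Also $h_\alpha(c')-h_\alpha(c)\in\mu$. Thus $h_\alpha(c')\in h_\alpha(c)(1+\mu)$.

The value of each term of $\bar u$ exceeds $\Q$ and all integer multiples of the values of the later terms. So the values of two distinct monomials $\bar u^\alpha$ differ by more than any rational number. It follows that there is one $\alpha$ with $h_\alpha\neq0$ such that both $h(\bar u,c)$ and $h(\bar u,c')$ lie in $h_\alpha(c)\bar u^\alpha(1+\mu)$.

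Therefore $c\mapsto c'$ defines an isomorphism of valued fields $K(M)(\bar u,c)\to K(M)(\bar u,c')$ over $K(M)(\bar u)$. Both fields have the same value group and residue field as $K(M)(\bar u)$, and the isomorphism induces the identity on these. In case (B), $K(M)(\bar u)$ contains the image of this value group under $s$ and the image of this residue field under $\iota$, so we have an isomorphism of substructures. It is elementary by Fact \ref{fac:A} or Fact \ref{fac:B}(1).
\end{proof}

\begin{lem}\label{lem:jets}
Let $n<\omega$, $u\models q\rest Mcu_{<n}$ and $g=\prod_{i<n}(X-u_i)$.
\begin{enumerate}
\item If $N_l\leq n$, then $D_m(P_l,u)\in\dcl(Ma_{<n}u)$ for all $m\leq N_l$.
\item For each $l$ with $N_l>n$, choose $\epsilon_l\in\mu$. Then $p\rest Ma_{<n}$ has a realization whose first coordinate is $u$, and whose $(l,n+1)$-coordinate is $D_{n+1}(P_l,u)+\epsilon_lg(u)$ for every such $l$.
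\item If $v(\epsilon-\epsilon')<v(u)$, then $D_{n+1}(P_l,u)+\epsilon g(u)\neq D_{n+1}(P_l,u)+\epsilon'g(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $v(u_0)>\dots>v(u_{n-1})>v(u)>0$. So $v(u-u_j)=v(u)$ for $j<n$, and $v(u_i-u_j)\leq v(u_i)$ for $i\neq j$.

(1) Let $N=N_l$, and let $\tau$ be an automorphism fixing $Ma_{<n}u$. Then $h=\tau(P_l)-P_l$ is a polynomial over $\Oo$ of degree less than $N$. For $i<N$, $\tau$ fixes $u_i$ and $D_N(P_l,u_i)$, so $v(h(u_i))\geq Nv(u_i)$ by \eqref{eq:shift}. By Lagrange interpolation,
\[ h(u)=\sum_{i<N}h(u_i)\prod_{j<N,\ j\neq i}\frac{u-u_j}{u_i-u_j}. \]
The $i$-th summand has value at least $Nv(u_i)+(N-1)v(u)-(N-1)v(u_i)$, which is at least $Nv(u)$. So $h(u)\in u^N\Oo$. By \eqref{eq:shift} again, $\tau$ fixes $D_m(P_l,u)$ for all $m\leq N$.

(2) If $N_l>n$, then $\epsilon_lg$ has degree less than $N_l$ and coefficients in $\mu$. By Lemma \ref{lem:perturb}, there is an automorphism $\tau$ over $Mu_{<n}u$ which sends $P_l$ to $P_l+\epsilon_lg$ when $N_l>n$, and fixes the other $P_l$. Since $g(u_i)=0$ for $i<n$, \eqref{eq:shift} shows that $\tau$ fixes $a_{<n}$. So $\tau(a(u))$ realizes $p\rest Ma_{<n}$, and by \eqref{eq:shift} it has the required coordinates.

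(3) We have $v(g(u))=nv(u)$, so $(\epsilon-\epsilon')g(u)\notin u^{n+1}\Oo$.
\end{proof}

\subsection{The restrictions to finite Morley sequences}

\begin{theo}\label{the:ranks}
In case (A), $\dpr(p\rest Ma_{<n})=1+|\{l:N_l>n\}|$ for every $n<\omega$.
\end{theo}

\begin{proof}
Let $\Lambda=\{l:N_l>n\}$. For $l\in\Lambda$, use saturation to choose $y_l$ in the intersection of the balls $D_m(P_l,u_n)$. Then $D_m(P_l,u_n)=y_l+u_n^m\Oo$. With Lemma \ref{lem:jets}(1), this shows that $a_n$ is definable over $Ma_{<n}$ together with the $1+|\Lambda|$ field elements $u_n$ and $y_l$. The upper bound follows from Facts \ref{fac:dp} and \ref{fac:A}.

For the lower bound, let $g=\prod_{i<n}(X-u_i)$, and let $\epsilon$ realize $q$ over $M$ and all the $u_i$. So $\epsilon\in\mu$ and $v(\epsilon)<v(u_i)$ for all $i$. Write $x_0$ for the first coordinate of $x$. Consider the rows
\[ x_0=u_{n+j}\quad(j<\omega),\qquad\text{and}\qquad x_{l,n+1}=D_{n+1}(P_l,x_0)+j\epsilon g(x_0)\quad(j<\omega)\ \text{ for each }l\in\Lambda. \]
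Each $u_{n+j}$ realizes $q\rest Mcu_{<n}$. By Lemma \ref{lem:jets}(2), every path is satisfied by a realization of $p\rest Ma_{<n}$. As the residue characteristic is $0$, we have $v(j\epsilon-j'\epsilon)=v(\epsilon)$ for $j\neq j'$. So by Lemma \ref{lem:jets}(3) this realization satisfies no other formula of the array. We have an ict-pattern of depth $1+|\Lambda|$.
\end{proof}

\begin{cor}\label{cor:sharp}
The length of the Morley tuple in Theorem \ref{the:finite} is optimal for every $n\geq1$. More precisely, in ACVF there are a model $M$, a global type $p$ in finitely many imaginary variables which is finitely satisfiable in $M$, and $c\in K^n$, such that
\[ \bdn(c/M)=n,\qquad\dpr(p\rest Mc)=1,\qquad\dpr(p\rest Ma_{<n-1})=2. \]
\end{cor}

\begin{proof}
Take $r=1$ and $N_1=n$. The dp-ranks are given by \eqref{eq:dpmin} and Theorem \ref{the:ranks}. We have $\bdn(c/M)\leq n$ by dp-minimality, and equality follows from Theorem \ref{the:finite}.
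\end{proof}

\begin{theo}\label{the:IP}
In case (B), let $r=1$ and $N=N_1$. Then $p\rest Ma_{<n}$ has IP if $n<N$, and it is dp-minimal if $n\geq N$.
\end{theo}

\begin{proof}
If $n\geq N$, then $a_n\in\dcl(Ma_{<n}u_n)$ by Lemma \ref{lem:jets}(1), and $\tp(u_n/M)$ is dp-minimal.

Let $n<N$, $g=\prod_{i<n}(X-u_i)$ and $\epsilon=u_{n+1}$. By Lemma \ref{lem:jets}(3), the definable map
\[ \lambda\longmapsto D_{n+1}(P_1,u_n)+\iota(\lambda)\epsilon g(u_n) \]
is injective on $\kk$. By Lemma \ref{lem:jets}(2), each of its values is the $(1,n+1)$-coordinate of a realization of $p\rest Ma_{<n}$. So there is a function, definable with parameters, which maps a set of realizations of $p\rest Ma_{<n}$ onto $\kk$. Pulling back a formula with IP on $\kk$, we see that $p\rest Ma_{<n}$ has IP.
\end{proof}

\subsection{Passing to one variable}

If some order equals $\omega$, then $p$ has infinitely many variables. The next lemma, in which $T$ is arbitrary, removes this defect.

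\begin{lem}\label{lem:one variable}
Let $Z_0$ be a $\emptyset$-definable set, and let $\rho=(\rho_i)_i$ be a countable tuple of $\emptyset$-definable functions on $Z_0$. Let $z_j\in Z_0(M)$, and suppose that $p=\lim_{j\to\Uu}\tp(\rho(z_j)/\Cc)$ has a non-algebraic coordinate.

Then there are a theory $T'$ interpretable in $T$, a model $M'$ (countable if $M$ is), and a global type $p'$ in one variable which is finitely satisfiable in $M'$, such that $\dpr(p')=\dpr(p)$ and $\dpr(p'\rest M'a'_{<n})=\dpr(p\rest Ma_{<n})$ for all $n$. Here $(a'_i)$ and $(a_i)$ are Morley sequences of $p'$ over $M'$ and of $p$ over $M$.
\end{lem}

\begin{proof}
Replacing $Z_0$ by its product with an infinite sort, we may assume that all non-empty fibers of $\rho$ have cardinality $|\Cc|$. Expand $M\prec\Cc$ to $M'\prec\Cc'$ by a new sort $Z$, a copy of $Z_0$ whose only structure is given by the maps $\rho_i$. Then $\Cc'$ is saturated, and its theory $T'$ is interpretable in $T$. For a set or tuple $b$ in $\Cc'$, let $\hat b$ be obtained by replacing each of its elements $z\in Z$ by $\rho(z)$.

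An automorphism of $\Cc$ permutes the fibers of $\rho$. So it lifts to $\Cc'$, and the lift may be prescribed on a small subset of $Z$ in any injective way compatible with $\rho$. Therefore:
\begin{itemize}
\item[$(\dagger)$] $\tp(b)$ is determined by the type of $\hat b$ in $T$ and the equalities among the $Z$-coordinates of $b$.
\end{itemize}
Let $p'=\lim_{j\to\Uu}\tp(z_j/\Cc')$, with $z_j$ now viewed in $Z$, and let $B\supseteq M'$. No realization of $p\rest\hat B$ lies in $\hat B$. So by $(\dagger)$, $z\models p'\rest B$ iff $\rho(z)\models p\rest\hat B$. By saturation every realization of $p\rest\hat B$ is in the image of $\rho$. In particular $\rho$ maps Morley sequences of $p'$ to Morley sequences of $p$, and it is enough to show that $\dpr(p'\rest B)=\dpr(p\rest\hat B)$.

Ict-patterns pull back along $\rho$, which gives the inequality $\geq$. Both ranks are at least $1$. Let $\kappa\geq2$, and let $z\models p'\rest B$ and $(J_\alpha)_{\alpha<\kappa}$ be as in Fact \ref{fac:dp}(2). The element $z$ occurs in no $J_\alpha$, as otherwise the remaining sequences would be indiscernible over $Bz$. So by $(\dagger)$, no $\hat J_\alpha$ is indiscernible over $\hat B\rho(z)$. The $\hat J_\alpha$ are mutually indiscernible over $\hat B$, and hence $\dpr(p\rest\hat B)\geq\kappa$.
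\end{proof}

The lemma applies to the types of jets. Take $Z_0=(\Oo\setminus\{0\})\times K^r$ and $\rho(u,\bar y)=(u,(y_l+u^m\Oo)_{l,m})$. Let $z_j=(t^j,\bar y_j)$, where the $l$-th entry of $\bar y_j$ lies in $D_j(P_l,t^j)\cap M$. Each coordinate of $\rho(z_j)$ agrees with that of $a(t^j)$ for all large $j$, so the limit type is $p$.

\begin{cor}\label{cor:IP}
Let $1\leq N\leq\omega$. There are an NTP$_2$ theory, a countable model $M$, and a dp-minimal global type $p$ in one variable which is finitely satisfiable in $M$, with the following property. For every Morley sequence $(a_i)_{i<\omega}$ generated by $p$ over $M$ and every $n<\omega$, $p\rest Ma_{<n}$ has IP iff $n<N$.
\end{cor}

\begin{proof}
Combine \eqref{eq:dpmin}, Theorem \ref{the:IP} and Lemma \ref{lem:one variable}. The resulting theory is interpretable in the theory of case (B), so it is NTP$_2$ by Fact \ref{fac:B}(3).
\end{proof}

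\begin{cor}\label{cor:profiles}
Let $d_0\geq d_1\geq\cdots$ and $d$ be positive integers with $d\leq d_n$ for all $n$. There are a theory interpretable in ACVF, a countable model $M$, and a global type $p$ in one variable which is finitely satisfiable in $M$, such that $\dpr(p)=d$ and $\dpr(p\rest Ma_{<n})=d_n$ for all $n<\omega$.
\end{cor}

\begin{proof}
In case (A), take $d_n-d_{n+1}$ orders equal to $n+1$ for each $n$, and $\min_nd_n-d$ orders equal to $\omega$. These are $d_0-d$ orders in total, and $d_n-d$ of them exceed $n$. By \eqref{eq:dpmin} and Theorem \ref{the:ranks}, $\dpr(p)=1$ and $\dpr(p\rest Ma_{<n})=d_n-d+1$.

Now add a countably infinite sort with no structure. Append to each $a(t^j)$ a tuple of $d-1$ elements of this sort, never using an element twice, and take the limit again. The new coordinates of a realization can be any distinct elements outside the base. Each of them raises all the ranks by exactly one: it supplies a row of equalities for an ict-pattern, and the upper bound is Fact \ref{fac:dp}(4). Finally apply Lemma \ref{lem:one variable}, with the new coordinates included in $Z_0$ and $\rho$.
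\end{proof}

\subsection{Simple types}\label{sec:simple}

A type is \emph{simple} if no formula has the tree property on it; equivalently, its complete extensions satisfy local character for dividing \cite[Section 6]{Ch}. A type has \emph{TP$_2$} if it has an inp-pattern of depth $\omega$ given by a single formula with $2$-inconsistent rows. Such a type is not simple. The next example is a parametrized Fra\"iss\'e limit, of the kind studied in \cite{CR}.

\begin{prop}\label{pro:simple}
There are an $\omega$-categorical theory, a model $M$, a global $M$-invariant type $p$ and an element $c$ such that $p\rest Mc$ is simple, while $p\rest MI$ has TP$_2$ for every Morley sequence $I=(a_i)_{i<\omega}$ generated by $p$ over $M$.
\end{prop}

\begin{proof}
Consider structures with two sorts $U$ and $X$ and a ternary relation $y\leq_uy'$, such that $\leq_u$ is a preorder on $X$ for each $u\in U$. Suppose that we are given preorders on sets which pairwise intersect in a common root, and that they agree on the root. Then the transitive closure of their union is a preorder which induces each of them. So the finite structures form a Fra\"iss\'e class with strong amalgamation. Let $M$ be its limit. The theory of $M$ is $\omega$-categorical and eliminates quantifiers. Write $[y]_u$ for the imaginary element which codes $u$ and the class of $y$ under the equivalence relation associated with $\leq_u$.

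Let $q(u)$ be the global type saying that $u\notin\Cc$, and that $\leq_u$ has exactly two classes on $X(\Cc)$, namely $X(M)$ and its complement, which are incomparable. Fix $c\in X(\Cc)\setminus M$, and let $p=\tp(u,[c]_u/\Cc)$ for $u\models q$. The type $q$ is $M$-invariant and $p$ does not depend on the choice of $c$. So $p$ is $M$-invariant.

\emph{The type $p\rest Mc$ is simple.} Its realizations are interdefinable over $c$ with elements of $U$. So it suffices to show that for a set $B$ of real elements and $u\in U\setminus B$, the type $\tp(u/B)$ does not divide over $\emptyset$. Let $(B_j)_{j<\omega}$ be an indiscernible sequence of copies of $B$. They pairwise intersect in a common root, on which the copies of the preorder $\leq_u$ agree. Amalgamate these copies. By quantifier elimination, a new element of $U$ which induces the amalgam realizes all the copies of $\tp(u/B)$.

\emph{The type $p\rest MI$ has TP$_2$.} We may assume that $a_i=(u_i,[c]_{u_i})$, where $\bar u=(u_i)_{i<\omega}$ is generated by $q$ over $Mc$. Let $u\models q\rest Mc\bar u$, and let $Y$ be the set of $y\in X$ which are $\leq_u$-incomparable with the elements of $X(M)$.

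Given $y\in Y$, there is a new element $c'$ which is equivalent to $y$ for $\leq_u$, and equivalent to $c$ for the preorders indexed by $U(M)$ and $\bar u$. By quantifier elimination $c'\equiv_{M\bar uu}c$. An automorphism over $M\bar uu$ sending $c$ to $c'$ fixes $I$, and it sends $(u,[c]_u)$ to $(u,[y]_u)$. Hence $(u,[y]_u)\models p\rest MI$ for all $y\in Y$.

Choose distinct $b_{i,j},b'_{i,j}\in Y$, for $i,j<\omega$, such that the only non-trivial $\leq_u$-relations among them are $b_{i,j}\leq_ub'_{i',j'}$ for $i\neq i'$ or $j=j'$. Consider the formulas
\[ \exists y\,\bigl(x=(u,[y]_u)\land b_{i,j}\leq_uy\leq_ub'_{i,j}\bigr). \]
Each row is $2$-inconsistent, since $b_{i,j}\not\leq_ub'_{i,j'}$ for $j\neq j'$. For $\eta:\omega\to\omega$, every $b_{i,\eta(i)}$ is below every $b'_{i',\eta(i')}$, so some $y\in Y$ lies between them. Thus every path is consistent with $p\rest MI$.
\end{proof}

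In particular, $p\rest Mc$ is a simple non-forking extension of the non-simple type $p\rest M$.

\section{Open questions}\label{sec:questions}

Corollary \ref{cor:sharp} shows that the bound in Theorem \ref{the:finite} is optimal for dp-rank. For the preservation of NIP alone we know this only for $n=1$, where it follows from DTR. Our examples with IP use a section of the valuation, and their theory is not strong \cite[Section 5]{Kes}.

\begin{que}
Let $n\geq2$. Are there a global type $p$ which does not fork over $A$ and a tuple $c$ with $\bdn(c/A)=n$, such that $p\rest Ac$ is NIP while $p\rest Aa_{<n-1}$ has IP?
\end{que}

The theory in Proposition \ref{pro:simple} has TP$_2$. It therefore says nothing about simple types in NTP$_2$ theories (compare \cite[Question 3.13]{Sim20}), or about the following.

\begin{que}
Let $T$ be NTP$_2$, let $p$ be a global $M$-invariant type, and let $I$ be an infinite Morley sequence generated by $p$ over $M$. Is $\bdn(p\rest MI)=\bdn(p)$?
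\end{que}

Finally, our valued field examples interpret trees of balls, as those of \cite{EK} interpret trees. So the following, from \cite[Questions 5.4 and 5.5]{EK}, remains open.

\begin{que}
Let $T$ be rosy, and let $p$ be an NIP global type which does not fork over $A$. Is $p\rest A$ NIP? Does it have the dp-rank of $p$?
\end{que}

\end{document}
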